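\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title[Arithmetic removal in compact abelian groups]{On arithmetic removal in compact abelian groups, and kernels of coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11B30, 22C05; Secondary 05C65}
\keywords{Linear configurations, removal results, hypergraphs, compact abelian groups}

\begin{abstract}
We give a short proof of the removal lemma of Candela, Szegedy and Vena for systems of linear equations on compact abelian groups. We apply the finite simplex removal lemma to hypergraphs whose vertices lie in the kernels of the coordinate projections of the solution group, and then take one convolution. The matrix of the system plays no part. The result therefore holds for every closed subgroup of a product of $m$ compact abelian groups, with constants independent of the groups and of the subgroup. In particular, no condition on the minors of the matrix is needed.
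\end{abstract}

\maketitle

\section{Introduction}

An arithmetic removal result says that if some sets contain few solutions of a linear system, then all these solutions can be destroyed by deleting a small part of each set. Green \cite{Green} proved the first such result, for one equation on a finite abelian group. Systems over finite fields were treated by Shapira \cite{Shap} and, independently, by Kr\'al', Serra and Vena \cite{KSV2}. The latter authors went on to finite abelian groups \cite{KSV3}, under a coprimality condition on the minors of the matrix, and Candela and Sisask \cite{CS} dealt with the circle group.

Our subject is the extension to all compact abelian groups. Throughout, compact groups are Hausdorff, $\mu_G$ is the (regular) Haar probability measure on $G$, and $[m]=\{1,\ldots,m\}$. For $M\in\Z^{r\times m}$ we put $\ker_G M=\{x\in G^m: Mx=0\}$, and we write $d_r(M)$ for the greatest common divisor of the $r\times r$ minors of $M$.

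\begin{theorem}[Candela, Szegedy and Vena {\cite[Theorem 1.3]{CSV}}]\label{thm:CSV}
Given $M\in\Z^{r\times m}$ with $d_r(M)=1$ and $\epsilon>0$, there is $\delta>0$ with the following property. Whenever $G$ is a compact abelian group and $A_1,\ldots,A_m\subset G$ are Borel sets with $\mu_{\ker_G M}\big(\ker_G M\cap\prod_j A_j\big)\leq\delta$, one can find Borel sets $R_j\subset A_j$ with $\mu_G(R_j)\leq\epsilon$ such that $\prod_j(A_j\setminus R_j)$ is disjoint from $\ker_G M$.
\end{theorem}

The proof in \cite{CSV}, the only one known to us, has three parts. The finite hypergraph removal lemma is first extended to measurable hypergraphs with a group action. A hypergraph representing the system is then built, through a long sequence of matrix extensions and a covering construction. Finally, an approximation by Lie quotients removes a countability assumption on $G$.

We give a direct proof that needs none of these constructions. It uses only the fact that $\ker_G M$ is a closed subgroup of $G^m$, and so it yields the following stronger statement.

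\begin{theorem}\label{thm:main}
For every positive integer $m$ and every $\epsilon>0$ there is $\delta=\delta(\epsilon,m)>0$ with the following property. Let $G_1,\ldots,G_m$ be compact abelian groups, let $K$ be a closed subgroup of $G_1\times\cdots\times G_m$, and let $G^{(j)}$ be the image of the coordinate projection $p_j:K\to G_j$. If $A_j\subset G_j$ are Borel sets with $\mu_K\big(K\cap\prod_j A_j\big)\leq\delta$, then there are Borel sets $R_j\subset A_j\cap G^{(j)}$ with $\mu_{G^{(j)}}(R_j)\leq\epsilon$ such that $\prod_j(A_j\setminus R_j)$ is disjoint from $K$.
\end{theorem}

To obtain Theorem \ref{thm:CSV}, take $G_j=G$ and $K=\ker_G M$. By uniqueness of Haar measure on $G^{(j)}$, we have $\mu_G(R_j)=\mu_G(G^{(j)})\,\mu_{G^{(j)}}(R_j)\leq\epsilon$.

Theorem \ref{thm:main} also contains the refined version \cite[Theorem 3.1]{CSV}, and it settles two problems raised in \cite[Section 5]{CSV}: the hypothesis $d_r(M)=1$ can be dropped, and $\delta$ need not depend on the entries of $M$. For finite groups, Theorem \ref{thm:main} is due to Vena \cite[Theorem 4]{Vena}, whose proof also goes through an elaborate representation of the system. Here that case follows at once from Proposition \ref{prop:key}.

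As in \cite{CSV}, we get a form of Szemer\'edi's theorem. It now applies to $K=\ker_G M$ for every integer matrix $M$ whose columns sum to zero.

\begin{corollary}\label{cor:Szem}
For every positive integer $m$ and every $\alpha>0$ there is $c=c(\alpha,m)>0$ such that $\mu_K(K\cap A^m)\geq c$ whenever $G$ is a compact abelian group, $K$ is a closed subgroup of $G^m$ containing the diagonal, and $A\subset G$ is Haar measurable with $\mu_G(A)\geq\alpha$.
\end{corollary}

The proof of Theorem \ref{thm:main} rests on one observation. Let $H_j=\ker p_j$. If $x\in K$ and $h_i\in H_i$ for each $i$, then the $j$-th coordinate of
\[
x+h_1+\cdots+h_m
\]
does not depend on $h_j$. Hence, for fixed $x$, the condition that this coordinate lie in $A_j$ defines the $j$-th edge set of an $m$-partite $(m-1)$-uniform hypergraph on $H_1,\ldots,H_m$, and the simplices of this hypergraph give solutions. We remove the simplices for each $x$ separately and average the outcome. When the groups $H_j$ are infinite, we use finite samples of them, and a convolution absorbs the sampling error.

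Several ingredients have precedents. Reducing arithmetic problems to graph removal goes back to Ruzsa and Szemer\'edi \cite{RSz}; see \cite{FR,Sol} for hypergraphs, and \cite{KSV1} for arithmetic removal results. Adding one variable for each linear form, in a direction along which that form is constant, is a familiar device from these reductions and from the normal forms of Green and Tao \cite[Section 4]{GT}. Building a finite hypergraph from the orbit of each point is the usual way to derive multiple recurrence from removal (see \cite{Tao2}). Averaging the deleted edges and then applying a threshold is Szegedy's symmetry-preserving argument \cite{Szeg}, which is also used in \cite[Section 2]{CSV}. What we add is the use of the kernels $H_j$ themselves as vertex classes, which makes a representation of the matrix unnecessary, and the smoothing step, which lets all hypergraphs be finite. Beyond textbook facts on Haar measure and convolution, the only result we assume is finite hypergraph removal (Lemma \ref{lem:removal}), on which \cite{CSV} also relies.

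Section \ref{sec:hyp} contains the combinatorial step. In Section \ref{sec:smooth} we carry out the smoothing and prove Theorem \ref{thm:main} and Corollary \ref{cor:Szem}. Section \ref{sec:remarks} collects some remarks.

\section{Finite hypergraphs associated with invariant sets}\label{sec:hyp}

Our goal in this section is Proposition \ref{prop:key}, a fractional removal statement in which finite averages stand in for the subgroups $H_j$.

Call a set $E\subset[N]^m$ a \emph{$j$-cylinder} if membership of $v$ in $E$ does not depend on the coordinate $v_j$. A $j$-cylinder is the same thing as a set of edges on the vertex classes other than the $j$-th. We use the simplex removal lemma of Gowers \cite{Gow} and of Nagle, R\"odl, Schacht and Skokan \cite{NRS,RS} in the following form.

\begin{lemma}[Simplex removal]\label{lem:removal}
For every $m\geq2$ and $\eta>0$ there is $\gamma=\gamma(\eta,m)>0$ such that the following holds for all $N$. If $E_j\subset[N]^m$ is a $j$-cylinder for each $j\in[m]$, and $|E_1\cap\cdots\cap E_m|\leq\gamma N^m$, then there are $j$-cylinders $D_j$ such that
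\[
D_1\cup\cdots\cup D_m=[N]^m\qquad\text{and}\qquad |D_j\cap E_j|\leq\eta N^m\quad\text{for all }j\in[m].
\]
\end{lemma}

This is \cite[Theorem 1.13]{Tao} for the complete $(m-1)$-uniform hypergraph on $[m]$. The sets $D_j$ are the complements of the sets $E'_e$ given there, so $D_j\cap E_j$ is the set of deleted edges.

The following example shows how the kernels produce cylinders.

\begin{example}[Schur's equation]
Let $K=\{y\in G^3:y_1+y_2=y_3\}$. The kernels of the three projections consist of the elements $(0,a,a)$, $(b,0,b)$ and $(c,-c,0)$ respectively, and the sum of these elements is $(b+c,\,a-c,\,a+b)$. The conditions $b+c\in A_1$, $a-c\in A_2$, $a+b\in A_3$ each omit one variable. Up to signs, they define the usual tripartite graph for this equation.
\end{example}

For the rest of this section, $K$ is a compact abelian group and $\mu=\mu_K$. A function on $K$ is \emph{$H$-invariant} if it is constant on the cosets of the subgroup $H$, and a set is $H$-invariant if its indicator function is. We write $\E$ for the average over a finite set, and $1[P]$ for the indicator of a statement $P$. Any map $h:[N]\to K$ defines an averaging operator
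\[
T_hf(y)=\E_{n\in[N]}\,f\big(y-h(n)\big).
\]

\begin{proposition}\label{prop:key}
Let $m\geq2$, let $\eta>0$, and let $\gamma=\gamma(\eta,m)$ be as in Lemma \ref{lem:removal}. For each $j\in[m]$, let $H_j$ be a subgroup of $K$, let $B_j\subset K$ be an $H_j$-invariant Borel set, and let $h_j:[N]\to H_j$ be any map. If $\mu(B_1\cap\cdots\cap B_m)\leq\eta\gamma$, then there are Borel functions $g_1,\ldots,g_m:K\to[0,1]$ such that
\begin{equation}\label{eq:key}
\sum_{j\in[m]}T_{h_j}g_j\geq1\ \text{ everywhere},\qquad\text{and}\qquad\int_{B_j}g_j\ud\mu\leq2\eta\ \text{ for all }j\in[m].
\end{equation}
\end{proposition}

\begin{proof}
For $v\in[N]^m$ put $s(v)=\sum_i h_i(v_i)$ and $s_j(v)=\sum_{i\neq j}h_i(v_i)$. For $x\in K$ define
\[
E_j(x)=\{v:x+s(v)\in B_j\}=\{v:x+s_j(v)\in B_j\}.
\]
The two sets agree because $B_j$ is $H_j$-invariant, and the second description shows that $E_j(x)$ is a $j$-cylinder. By translation invariance of $\mu$,
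\[
\int_K N^{-m}\Big|\bigcap_jE_j(x)\Big|\ud\mu(x)=\mu\Big(\bigcap_jB_j\Big)\leq\eta\gamma.
\]
So the set of $x$ with $|\bigcap_jE_j(x)|>\gamma N^m$ has measure at most $\eta$. For these $x$ let $D_j(x)=[N]^m$ for all $j$. For all other $x$, let $D_j(x)$ be the cylinders that Lemma \ref{lem:removal} provides for the tuple $(E_1(x),\ldots,E_m(x))$, making the same choice whenever the tuple is the same. This tuple takes finitely many values, each on a Borel set, so $D_j(x)$ is a Borel function of $x$. For every $x$ the sets $D_1(x),\ldots,D_m(x)$ cover $[N]^m$, and we have
\begin{equation}\label{eq:few}
\int_KN^{-m}\,|D_j(x)\cap E_j(x)|\ud\mu(x)\leq2\eta.
\end{equation}

Now define
\[
g_j(y)=\E_{v\in[N]^m}\,1\big[v\in D_j\big(y-s_j(v)\big)\big].
\]
Substituting $y=x+s_j(v)$ for each $v$, we find that $\int_{B_j}g_j\ud\mu$ equals the left side of \eqref{eq:few}. This gives the second part of \eqref{eq:key}.

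For the first part, recall that $v_j$ affects neither $s_j(v)$ nor membership of $v$ in a $j$-cylinder. We may therefore use $v_j$ as the averaging variable in $T_{h_j}$, which gives
\[
T_{h_j}g_j(y)=\E_{v\in[N]^m}\,1\big[v\in D_j\big(y-s(v)\big)\big].
\]
The point $y-s(v)$ is the same for all $j$, so each $v$ lies in at least one of the sets $D_j(y-s(v))$. Summing over $j$ completes the proof.
\end{proof}

\begin{remark}\label{rem:finite}
For finite groups this already proves Theorem \ref{thm:main}. Take $H_j=\ker p_j$, $B_j=p_j^{-1}(A_j)$ and $N=|K|$, and let $h_j$ take each value in $H_j$ equally often. Then $f_j=T_{h_j}g_j$ is $H_j$-invariant, $\sum_jf_j\geq1$, and $\int_{B_j}f_j\ud\mu\leq2\eta$. So it suffices to remove $p_j\big(B_j\cap\{f_j\geq1/m\}\big)$, whose density in $G^{(j)}$ is at most $2m\eta$.
\end{remark}

\section{Smoothing, and the proof of the main result}\label{sec:smooth}

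When $H_j$ is infinite, the function $T_{h_j}g_j$ need not be $H_j$-invariant. We remedy this by convolving with a continuous function $\phi$, chosen \emph{before} the maps $h_j$.

For a continuous $\phi:K\to\R$ and a bounded Borel $g:K\to\R$, the convolution $\phi*g(y)=\int_K\phi(y-z)g(z)\ud\mu(z)$ is continuous, and it is $H$-invariant if either factor is.\footnote{No countability assumption on $K$ is needed. We apply Fubini's theorem only to continuous functions on products of compact groups, possibly multiplied by bounded Borel functions of a single variable. By the Stone--Weierstrass theorem, these are measurable for the product $\sigma$-algebra.} For a closed subgroup $H\leq K$ we write
\[
\phi_H(y)=\int_H\phi(y-h)\ud\mu_H(h).
\]
This function is continuous and $H$-invariant, and it has the same integral as $\phi$. A standard sampling argument approximates it by a finite average.

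\begin{lemma}\label{lem:sample}
For every positive integer $N$ there is a map $h:[N]\to H$ such that $\|T_h\phi-\phi_H\|_{L^1(K)}\leq\|\phi\|_\infty/\sqrt N$.
\end{lemma}

\begin{proof}
Choose $h(1),\ldots,h(N)$ independently according to $\mu_H$. For fixed $y$, the random variable $T_h\phi(y)$ has mean $\phi_H(y)$ and variance at most $\|\phi\|_\infty^2/N$. Integrating over $y$, we see that some $h$ satisfies $\|T_h\phi-\phi_H\|_{L^2(K)}^2\leq\|\phi\|_\infty^2/N$. The $L^1$ norm is at most the $L^2$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m=1$ we can take $\delta=\epsilon$ and $R_1=A_1\cap K$. So assume that $m\geq2$, and also that $\epsilon\leq1$. Put
\[
\eta=\epsilon/(6m),\qquad\delta=\eta\,\gamma(\eta,m),\qquad H_j=\ker p_j,\qquad B_j=p_j^{-1}(A_j).
\]
Each $B_j$ is an $H_j$-invariant Borel subset of $K$, and $\mu(\bigcap_jB_j)\leq\delta$, where $\mu=\mu_K$.

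Choose a continuous $\phi\geq0$ on $K$ with $\int_K\phi\ud\mu=1$ and
\begin{equation}\label{eq:approx}
\|\phi*1_{B_j}-1_{B_j}\|_{L^1(K)}\leq\eta\quad\text{for all }j\in[m].
\end{equation}
Any such $\phi$ supported in a small enough neighbourhood of $0$ satisfies \eqref{eq:approx}; see \cite[Theorem 1.1.8]{Rud}. By Lemma \ref{lem:sample}, for $N$ large there are maps $h_j:[N]\to H_j$ with $\|T_{h_j}\phi-\phi_{H_j}\|_{L^1(K)}\leq\eta$. Let $g_j$ be the functions that Proposition \ref{prop:key} gives for these maps, and set
\[
f_j=\phi_{H_j}*g_j.
\]
Each $f_j$ is non-negative, continuous and $H_j$-invariant. We need two estimates.

First, since $0\leq g_j\leq1$, the function $f_j$ differs at every point by at most $\eta$ from $(T_{h_j}\phi)*g_j=\phi*(T_{h_j}g_j)$. By \eqref{eq:key}, it follows that
\begin{equation}\label{eq:cover}
\sum_{j\in[m]}f_j\;\geq\;\phi*\Big(\sum_{j\in[m]}T_{h_j}g_j\Big)-m\eta\;\geq\;1-m\eta\;\geq\;\frac12\qquad\text{everywhere on }K.
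\end{equation}

Second, $\phi*1_{B_j}$ is $H_j$-invariant, so $\phi_{H_j}*1_{B_j}=(\phi*1_{B_j})_{H_j}=\phi*1_{B_j}$. The inequality $g_j\leq g_j1_{B_j}+1-1_{B_j}$ then gives $f_j\leq\phi_{H_j}*(g_j1_{B_j})+1-\phi*1_{B_j}$. Integrating over $B_j$ and using \eqref{eq:key} and \eqref{eq:approx}, we obtain
\begin{equation}\label{eq:small}
\int_{B_j}f_j\ud\mu\;\leq\;\int_{B_j}g_j\ud\mu+\int_{B_j}(1-\phi*1_{B_j})\ud\mu\;\leq\;3\eta.
\end{equation}

Let $Z_j=\{y\in K:f_j(y)\geq1/(2m)\}$ and $R_j=A_j\cap p_j(Z_j)$. The set $Z_j$ is compact, so $R_j$ is a Borel subset of $A_j\cap G^{(j)}$. As $Z_j$ is $H_j$-invariant, we have $p_j^{-1}(R_j)=B_j\cap Z_j$. The continuous surjective homomorphism $p_j:K\to G^{(j)}$ preserves Haar measure, so Markov's inequality and \eqref{eq:small} yield
\[
\mu_{G^{(j)}}(R_j)=\mu(B_j\cap Z_j)\leq2m\cdot3\eta=\epsilon.
\]
Finally, let $y\in K\cap\prod_jA_j$. By \eqref{eq:cover} we have $y\in Z_j$ for some $j$, and then $p_j(y)\in R_j$. Thus no element of $K$ lies in $\prod_j(A_j\setminus R_j)$.
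\end{proof}

The corollary follows by the usual argument.

\begin{proof}[Proof of Corollary \ref{cor:Szem}]
Since $K$ contains the diagonal, each $p_j$ maps $K$ onto $G$ and so preserves Haar measure. We may therefore replace $A$ by a Borel subset of the same measure. Let $c=\delta(\alpha/(2m),m)$ and suppose that $\mu_K(K\cap A^m)<c$. Theorem \ref{thm:main}, with every $A_j$ equal to $A$, gives sets $R_j$ of total measure at most $\alpha/2$. Hence there is $a\in A\setminus\bigcup_jR_j$. But then $(a,\ldots,a)$ lies in both $K$ and $\prod_j(A\setminus R_j)$, which is impossible.
\end{proof}

\section{Remarks}\label{sec:remarks}

For $m\geq2$ and $\epsilon\leq 1$, the proof gives
\[
\delta(\epsilon,m)=\frac{\epsilon}{6m}\;\gamma\Big(\frac{\epsilon}{6m},m\Big).
\]
Conversely, Lemma \ref{lem:removal} is a special case of Theorem \ref{thm:main}. Indeed, take $G_j=\Z_N^{m-1}$ and $K\cong\Z_N^m$, with $p_j$ the map that deletes the $j$-th coordinate. The $j$-cylinders are then the sets $p_j^{-1}(A_j)$, and we can take $D_j=K\setminus p_j^{-1}(A_j\setminus R_j)$. So the best constants in the two statements determine each other, up to the losses in the formula above. In particular, systems in three variables require only the triangle removal lemma.

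Translating the sets $A_j$ extends Theorem \ref{thm:main} to cosets of $K$, and thus to inhomogeneous systems $Mx=b$. The proof also gives some topological information. The sets $O_j=G^{(j)}\setminus p_j(Z_j)$ are open in $G^{(j)}$, their product is disjoint from $K$, and each $O_j$ contains $A_j\cap G^{(j)}$ up to a set of $\mu_{G^{(j)}}$-measure at most $\epsilon$.

A third problem in \cite[Section 5]{CSV} asks for a removal result on nilmanifolds. We have not addressed it here.

\begin{thebibliography}{99}

\bibitem{CS} P. Candela and O. Sisask, \emph{A removal lemma for linear configurations in subsets of the circle}, Proc. Edinb. Math. Soc. \textbf{56} (2013), 657--666.

\bibitem{CSV} P. Candela, B. Szegedy and L. Vena, \emph{On linear configurations in subsets of compact abelian groups, and invariant measurable hypergraphs}, arXiv:1408.6753.

\bibitem{FR} P. Frankl and V. R\"odl, \emph{Extremal problems on set systems}, Random Structures Algorithms \textbf{20} (2002), 131--164.

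\bibitem{Gow} W. T. Gowers, \emph{Hypergraph regularity and the multidimensional Szemer\'edi theorem}, Ann. of Math. \textbf{166} (2007), 897--946.

\bibitem{Green} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem{KSV1} D. Kr\'al', O. Serra and L. Vena, \emph{A combinatorial proof of the removal lemma for groups}, J. Combin. Theory Ser. A \textbf{116} (2009), 971--978.

\bibitem{KSV2} D. Kr\'al', O. Serra and L. Vena, \emph{A removal lemma for systems of linear equations over finite fields}, Israel J. Math. \textbf{187} (2012), 193--207.

\bibitem{KSV3} D. Kr\'al', O. Serra and L. Vena, \emph{On the removal lemma for linear systems over abelian groups}, European J. Combin. \textbf{34} (2013), 248--259.

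\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht, \emph{The counting lemma for regular $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{28} (2006), 113--179.

\bibitem{RS} V. R\"odl and J. Skokan, \emph{Regularity lemma for $k$-uniform hypergraphs}, Random Structures Algorithms \textbf{25} (2004), 1--42.

\bibitem{Rud} W. Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{RSz} I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Vol. II, North-Holland, 1978, 939--945.

\bibitem{Shap} A. Shapira, \emph{A proof of Green's conjecture regarding the removal properties of sets of linear equations}, J. Lond. Math. Soc. \textbf{81} (2010), 355--373.

\bibitem{Sol} J. Solymosi, \emph{A note on a question of Erd\H{o}s and Graham}, Combin. Probab. Comput. \textbf{13} (2004), 263--267.

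\bibitem{Szeg} B. Szegedy, \emph{The symmetry preserving removal lemma}, Proc. Amer. Math. Soc. \textbf{138} (2010), 405--408.

\bibitem{Tao} T. Tao, \emph{A variant of the hypergraph removal lemma}, J. Combin. Theory Ser. A \textbf{113} (2006), 1257--1280.

\bibitem{Tao2} T. Tao, \emph{A correspondence principle between (hyper)graph theory and probability theory, and the (hyper)graph removal lemma}, J. Anal. Math. \textbf{103} (2007), 1--45.

\bibitem{Vena} L. Vena, \emph{On the removal lemma for linear configurations in finite abelian groups}, arXiv:1505.02280.

\end{thebibliography}

\end{document}
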